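# Optimal Partial Derivatives on Causal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct partial derivative operators of every order, and estimates of the metric components, from the causal order and the density $\rho$. The operators are linear and retarded, and they converge on a single sprinkling into any globally hyperbolic spacetime with finite past volumes. In dimension $d$, the $k$-th derivatives of a $C^s$ field are recovered, uniformly on compact sets, with error $O\big((\log\rho/\rho)^{(s-k)/\max(d,2s-1)}\big)$. We prove that no estimator improves this rate when the volume element is of class $C^{s-1}$. We also obtain optimal rates for the metric, the curvature and, for $d\ge3$, the d'Alembertian. For smooth geometries and fields, all of these errors can be made $O(\rho^{-1/2+\epsilon})$ in every dimension.

## I. INTRODUCTION

Causal set theory replaces spacetime by a locally finite partial order [1]. The order $\prec$ stands for the causal structure, and the number of events in a region, divided by a density $\rho$, stands for its volume. A causal set is compared with a spacetime by sprinkling: events are drawn from a Poisson process of intensity $\rho\,d\mathrm{vol}$ and ordered by causality. Their positions are then forgotten, so derivatives must be computed without them.

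Most work on derivatives has concerned the d'Alembertian. The nonlocal operators of [2, 3] have a mean that tends to $\Box-R/2$ under suitable assumptions [4]. Boguñá and Krioukov [5] gave a local operator, which uses both past and future events, and showed that it converges in Minkowski space.

Shuman [6] proposed estimators for individual partial derivatives and metric components. The more accurate of his two methods applies the Moore-Penrose inverse to a linear fit in Johnston's embedding coordinates [7]. He extended it to connections and curvature in [8]. The evidence in both papers is numerical and comes from two-dimensional Minkowski space.

The closest rigorous result is due to Madsen [9], who reconstructs normal coordinates, parallel transport and the Riemann tensor in curved spacetime, with a uniform error bound. With transport estimated along edges of length $\ell$, his error budget for the curvature is of order $\sqrt\ell$. This is no smaller than $\rho^{-1/(2d)}$, since $\ell$ must exceed the discreteness scale. His theorem needs only deterministic counting conditions, and in that respect it is more general than ours.

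In this paper we determine how accurately a field on a sprinkled causal set can be differentiated. Write
$$\eta=\frac{\log\rho}{\rho}.$$
For a $C^s$ field and a $C^{s-1}$ volume element, we obtain the following uniform errors.

| Quantity | Error | Range |
|---|---|---|
| $k$-th partial derivatives | $\eta^{(s-k)/\max(d,2s-1)}$ | $1\le k<s$ |
| $g^{ab}$ and $(\nabla f)^2$ | $\eta^{(s-1)/(2s-2+d)}$ | $s>1$ |
| $\Box f$ | $\eta^{(s-2)/(2s-2+d)}$ | $s>2$ |
| Riemann tensor | $\eta^{(s-3)/(2s-2+d)}$ | $s>3$ |

We prove that each rate is optimal, including its logarithm, except that for $\Box f$ the lower bound requires $d\ge3$. Components refer to coordinates given by interval volumes. We also find the optimal rate for $(\nabla f)^2$ in the flat two-dimensional diamond studied in [6].

Several ingredients come from earlier work. The least-squares approach is that of [6], and its higher-order form is the moving least-squares method [10]. Coordinates based on reference events appear in [7, 9, 11], and a continuum version using reference worldlines appears in [12]. Madsen [9] also localizes events by comparing their pasts and futures. Small truncated cones were used for boundary terms and normal derivatives in [13, 14]. The testing method behind our lower bounds is standard in nonparametric statistics [15, 16].

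### A. Functions and Operators on Causal Sets

Let $(M,g_0)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$, in which every past $J^-(z)$ has finite volume. Examples are an open causal diamond and the future of a Cauchy surface. Caustics are allowed. We use standard facts of causality theory from [17].

Fix a compact set $K$ with nonempty interior and a compact neighborhood $K'$ of it. Distances and balls $B(z,R)$ refer to an auxiliary Riemannian metric, and Hölder norms refer to a fixed finite atlas on $K'$. A $C^s$ function has $\lceil s\rceil-1$ derivatives, the last of which is Hölder with exponent $s-\lceil s\rceil+1$.

Fix $\beta>0$, $L\ge2$ and $1<s\le\beta+1$. The metric and the field belong to the classes
$$\mathcal G=\{g=\omega^{2/d}g_0:\ L^{-1}\le\omega\le L,\ \|\omega\|_{C^\beta(K')}\le L\},\qquad \mathcal F=\{f:\|f\|_{C^s(K')}\le1\},$$
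with $\omega$ continuous on $M$. Thus $d\mathrm{vol}_g=\omega\,d\mathrm{vol}_0$. A smooth metric $g$ is covered, for every $\beta$, by taking $g_0=g$.

Our operators use the order, the numbers $d,\rho,s,\beta$, and three fixed constants $r,\nu,\kappa$. They do not use $g_0$ or $\omega$. Following [18], an operator is *retarded* if its value at $e$ depends only on $e$ and its past.

The letters $c,C$ denote positive constants that may depend on the fixed data, but not on $\rho$, $g\in\mathcal G$, $f\in\mathcal F$ or the event. We always take $\rho$ sufficiently large.

#### 1. Coordinate Functions

Let $I(p,q)=J^+(p)\cap J^-(q)$, and define
$$V(p,q)=\mathrm{Vol}_g\,I(p,q),\qquad t(q)=\mathrm{Vol}_g\,J^-(q).$$
Our coordinates will be the functions $V(p_a,\cdot)$ for $d$ *anchors* $p_a$. For $e\in K$, the anchors will lie in
$$\mathcal A(e)=\{p\in J^-(e):\ t(e)-t(p)\le2r,\ V(p,e)\ge\nu/2\}.$$

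**Lemma 1.** *If $r$ is small enough, and $\nu$ is small enough given $r$, there is $\delta>0$ such that the following hold for all $e\in K$ and $g\in\mathcal G$.*

*(a) For $p\in\mathcal A(e)$, the ball $B(e,\delta)$ lies in $I^+(p)$. On this ball, $\|V(p,\cdot)\|_{C^{\beta+1}}\le C$, and $dV(p,\cdot)(\zeta)\ge c|\zeta|$ for every future causal vector $\zeta$.*

*(b) There are $d$ balls of radius $c$ on which $t(e)-t(p)\le r/2$ and $V(p,e)\ge2\nu$, such that any choice of one point $p_a$ from each gives $|\det(dV(p_a,\cdot)|_e)|\ge c$.*

*Proof.* By strong causality, $K$ is covered by finitely many causally convex open sets, each inside a convex normal neighborhood of $g_0$ contained in $K'$. Choose $\delta_1$ so that every ball $B(e,2\delta_1)$ with $e\in K$ lies in one of these sets.

Let $t_0,V_0$ be the functions $t,V$ for $\omega=1$. The function $t_0$ is continuous and strictly increasing along causal curves [19]. So $t_0(e)-t_0(p)$ has a positive minimum on the compact set of pairs with $e\in K$, $p\in J^-(e)$ and $\mathrm{dist}(p,e)=\delta_1$. A causal curve from a more distant point crosses this sphere, and $t(e)-t(p)\ge(t_0(e)-t_0(p))/L$. Hence $\mathcal A(e)\subset B(e,\delta_1)$ for small $r$.

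Since $V_0(p,e)\ge\nu/(2L)$ on $\mathcal A(e)$, the pairs $(p,e)$ stay in a compact set of timelike related pairs that does not depend on $\omega$. For small $\delta$, the same holds for the pairs $(p,q)$ with $q\in B(e,\delta)$.

(a) Take a smooth $g_0$-orthonormal frame $E_0,\dots,E_{d-1}$, with $E_0$ future directed. Put $\xi_y=-E_0+\sum_iy^iE_i$ for $y\in\mathbb R^{d-1}$. For $|\theta|=1$, let $\Lambda(p,q,\theta)$ be the value of $\lambda$ at which the null geodesic $\exp_q(\lambda\xi_\theta)$ leaves $J^+(p)$. The crossing is transverse, since otherwise the geodesic would generate the cone of $p$, and $p,q$ would be null related. So $\Lambda$ is smooth and bounded below.

The past cone of $q$ is a zero set of Synge's function $\sigma(z,q)=\frac12g_0(\xi,\xi)$, where $z=\exp_q\xi$. The derivative of $\sigma$ in $q$ along $\zeta$ is $-g_0(\xi,\zeta)$. On the cone, the measure $d^d\xi/d\sigma$ is $\lambda^{d-3}d\lambda\,d\theta$. The coarea formula therefore gives
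$$dV(p,\cdot)|_q(\zeta)=\int_{S^{d-2}}d\theta\;g_0(\xi_\theta,\zeta)\int_0^{\Lambda}\lambda^{d-2}\,(\omega\mathcal J)(\exp_q\lambda\xi_\theta)\,d\lambda, \tag{1}$$
where $\mathcal J>0$ is the smooth Jacobian of $\exp_q$.

After rescaling $\lambda$ by $\Lambda$, the domain of integration is fixed. The integrand is a smooth function times $\omega$ composed with a smooth map, which gives the $C^\beta$ bound on $dV$. For future causal $\zeta$ we have $g_0(\xi_\theta,\zeta)\ge0$, and its integral over $\theta$ is at least $c|\zeta|$. This gives the lower bound.

(b) Let $p=\exp_e(-\varepsilon U)$, with $U$ a future unit vector for $g_0$. As $\varepsilon\to0$, we have $\Lambda/\varepsilon\to1/(2g_0(\xi_\theta,U))$. By (1), $\varepsilon^{1-d}dV(p,\cdot)|_e$ tends to its flat value, which is a fixed positive multiple of $-\omega(e)g_0(U,\cdot)$. The convergence is uniform in $e$ and $g$, because the functions $\omega$ are equicontinuous.

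Choose a basis $U_1,\dots,U_d$ of such vectors with fixed frame components. Fix $\varepsilon$ so small that the determinant is bounded away from zero and $t(e)-t(p_a)\le r/4$. Then take $\nu$ small enough that $V(p_a,e)\ge4\nu$. Uniform continuity in $p_a$ gives the balls. ∎

#### 2. Counts and Volumes

Write $\#E$ for the number of events in a region $E$, and $N(p,q)$ for the number of events $z$ with $p\prec z\prec q$.

**Lemma 2.** *Take a fixed number of measurable families of regions $E\subset J^-(K')$, each labeled by at most three events of $J^-(K')$. With probability at least $1-\rho^{-2}$, every region in these families satisfies*
$$|\rho^{-1}\#E-\mathrm{Vol}_gE|\le C\big(\sqrt{\eta\,\mathrm{Vol}_gE}+\eta\big), \tag{2}$$
*and every ball in $K'$ of radius $R\in[C\eta^{1/d},\delta]$ contains between $c\rho R^d$ and $C\rho R^d$ events.*

*Proof.* A Poisson variable of mean $\mu$ differs from $\mu$ by more than $\sqrt{2\mu x}+x$ with probability at most $2e^{-x}$. The set $J^-(K')$ has finite volume, since it is covered by finitely many pasts.

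The Mecke formula [20] computes the expected number of labels for which (2) fails. It integrates, over the labels, the failure probability for an independent sprinkling with the labels added. Adding them changes a count by at most three. With $x=6\log\rho$, the expected number of failures is thus $O(\rho^{-3})$.

For the balls, apply the same tail bound, with $x$ a larger multiple of $\log\rho$, to dyadic radii and centers in an $\eta^{1/d}$-net. Every ball in the statement lies between two of these with comparable radii. ∎

We apply the lemma to $J^-(q)\setminus J^-(p)$, to $I(p,q)$, to $I(p,q)\setminus I(p,z)$, and to the cones of Section III. A sprinkling satisfying its conclusions will be called *regular*. For events $z\preceq q$ in a regular sprinkling, with $q\in K'$, the increment $D=V(p,q)-V(p,z)$ satisfies
$$\left|\frac{N(p,q)-N(p,z)}{\rho}-D\right|\le C\big(\sqrt{\eta D}+\eta\big). \tag{3}$$
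Coordinate differences between nearby events are therefore much more accurate than the coordinates themselves.

### B. The Moore-Penrose Inverse

If a matrix $X$ has full column rank, its Moore-Penrose inverse is $X^+=(X^TX)^{-1}X^T$. We need two properties. First, $X^+X$ is the identity. Second, if $|X\mathbf b|\ge\mu|\mathbf b|$ for every vector $\mathbf b$, then $\|X^+\|\le1/\mu$ in the Euclidean operator norm.

## II. PARTIAL DERIVATIVES FROM INTERVAL COUNTS

### A. Theory

At an event $e$, we use the order to choose a neighborhood and a set of anchors. We then fit a polynomial to the field.

The *candidates* for anchors are
$$\mathcal P(e)=\{p\prec e:\ \#J^-(e)-\#J^-(p)\le\rho r,\ \ N(p,e)\ge\rho\nu\}.$$
The *stencil* at scale $\ell$ is
$$S_\ell(e)=\{q\preceq e:\ N(p,e)-N(p,q)\le\rho\ell\ \text{ for all }p\in\mathcal P(e)\}.$$
We use two scales, one for fields and one for the metric:
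$$h=\kappa\,\eta^{1/\max(d,2s-1)},\qquad H=\eta^{1/(2\beta+d)}. \tag{4}$$
Here $\kappa\ge1$ is a sufficiently large constant.

Give each tuple $(p_1,\dots,p_d)$ of candidates the score
$$\max_{q_1,\dots,q_d\in S_h(e)}\big|\det\big[N(p_a,q_b)-N(p_a,e)\big]\big|.$$
A tuple of maximal score is a *frame* at $e$. All of our bounds hold for every frame, so ties need not be broken. A frame determines coordinates and their estimates,
$$x^a(q)=V(p_a,q),\qquad \hat x^a(q)=N(p_a,q)/\rho.$$
Write $\Delta(q)=x(q)-x(e)$ and $\hat\Delta(q)=\hat x(q)-\hat x(e)$. From here on, $\partial^\alpha$ denotes a partial derivative in the coordinates $x^a$.

For a degree $m$, form the matrix
$$X_{q\alpha}=\frac{(\hat\Delta(q)/\ell)^\alpha}{\alpha!},\qquad q\in S_\ell(e),\quad|\alpha|\le m.$$
For a function $f$ on the stencil, define
$$D^\alpha_{\ell,m}f(e)=\ell^{-|\alpha|}(X^+f)_\alpha. \tag{5}$$
Our estimate of $\partial^\alpha f$ is $D^\alpha f=D^\alpha_{h,\lceil s\rceil-1}f$. It is linear in $f$ and retarded. Here and below, an undefined expression is set to zero. This does not occur in $K$ on a regular sprinkling.

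### B. Error Bounds

We first show that the order selects good coordinates and a stable fit.

**Lemma 3.** *On a regular sprinkling, the following hold for $e\in K$ and for $(\ell,m)=(h,\lceil s\rceil-1)$ or $(H,\lceil\beta\rceil-1)$.*

*(a) The stencil $S_\ell(e)$ lies in $B(e,C\ell)$ and contains every event of $J^-(e)\cap B(e,c\ell)$. On the stencil, $|\hat\Delta-\Delta|\le C\sqrt{\eta\ell}$.*

*(b) Every frame defines a chart on $B(e,c)$. The chart and its inverse are bounded in $C^{\beta+1}$.*

*(c) $X$ has full column rank, and $|X^+F|\le C\max_q|F(q)|$ for every function $F$ on the stencil.*

*Proof.* By (2), $\mathcal P(e)\subset\mathcal A(e)$. Also, $\mathcal P(e)$ contains an event from each ball of Lemma 1(b).

(a) Let $p\in\mathcal P(e)$ and $q\preceq e$. The function $V(p,\cdot)$ is nondecreasing along every future causal curve. By Lemma 1(a), the increment $D=V(p,e)-V(p,q)$ is at least $c\min(\mathrm{dist}(q,e),\delta)$. It is at most $C\,\mathrm{dist}(q,e)$ when $q\in B(e,\delta)$.

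Since $\eta/\ell\to0$, (3) shows that the estimated increment is at most $\ell$ if $D\le\ell/2$, and exceeds $\ell$ if $D>2\ell$. This proves both inclusions. The last claim is (3) with $D\le2\ell$.

(b) Let $z_q$ be the displacement of $q\in S_h(e)$ from $e$ in a background chart. Uniformly over candidates,
$$\rho^{-1}\big(N(p,q)-N(p,e)\big)=dV(p,\cdot)|_e(z_q)+o(h).$$
The determinant in the score, divided by $\rho^d$, is therefore
$$\det\big(dV(p_a,\cdot)|_e\big)\det(z_{q_b})+o(h^d).$$

Always $|\det(z_{q_b})|\le Ch^d$. On the other hand, $J^-(e)\cap B(e,ch)$ contains $d$ balls of radius $c'h$ such that any choice of one point from each gives $|\det(z_{q_b})|\ge ch^d$. For large $\kappa$, each of these balls contains an event.

Lemma 1(b) now shows that the maximal score is at least $c\rho^dh^d$. Every frame consequently has $|\det dx(e)|\ge c$. The claim follows from Lemma 1(a) and the inverse function theorem.

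(c) In the scaled coordinates $\Delta/\ell$, the set $J^-(e)\cap B(e,c\ell)$ contains a Euclidean ball $B$ with bounded center and radius bounded below. Let $\pi(y)=\sum_\alpha b_\alpha y^\alpha/\alpha!$, with $|\mathbf b|=1$.

By compactness, the maximum of $|\pi|$ on the concentric ball of half the radius is at least $c$. The gradient of $\pi$ is bounded on $B$. Hence $|\pi|\ge c/2$ on a ball $B'\subset B$ whose radius is bounded below.

For large $\kappa$, at least $c\rho\ell^d$ events have $\Delta/\ell$ in the inner half of $B'$. Since $\sqrt{\eta/\ell}\to0$, these events have $\hat\Delta/\ell\in B'$. Thus $|X\mathbf b|^2\ge c\rho\ell^d$. The stencil has at most $C\rho\ell^d$ events, so
$$|X^+F|\le C(\rho\ell^d)^{-1/2}\Big(\sum_qF(q)^2\Big)^{1/2}\le C\max_q|F(q)|.\qquad∎$$

Now take $(\ell,\gamma)=(h,s)$, or $(\ell,\gamma)=(H,\beta)$ with $\beta>1$, and put $m=\lceil\gamma\rceil-1$. Suppose that $F$ is bounded in $C^\gamma$ and that $|\hat F-F|\le\epsilon$ on the stencil.

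The function $F(q)$ differs from its Taylor polynomial at $e$, evaluated at $\Delta(q)$, by $O(\ell^\gamma)$. Replacing $\Delta$ by $\hat\Delta$ in this polynomial changes it by $O(\sqrt{\eta\ell})$. With $b_\alpha=\ell^{|\alpha|}\partial^\alpha F(e)$, we therefore have
$$\hat F=X\mathbf b+O\big(\ell^\gamma+\sqrt{\eta\ell}+\epsilon\big)$$
in each entry. Applying $X^+$ and Lemma 3(c) gives, for $|\alpha|\le m$,
$$|D^\alpha_{\ell,m}\hat F(e)-\partial^\alpha F(e)|\le C\ell^{-|\alpha|}\big(\ell^\gamma+\sqrt{\eta\ell}+\epsilon\big). \tag{6}$$

**Theorem 1.** *For every $g\in\mathcal G$, with probability at least $1-\rho^{-2}$,*
$$|D^\alpha f(e)-\partial^\alpha f(e)|\le C\,\eta^{(s-k)/\max(d,2s-1)},\qquad k=|\alpha|,$$
*simultaneously for all events $e\in K$, all frames at $e$, all $f\in\mathcal F$ and all $1\le k<s$.*

*Proof.* Since $s\le\beta+1$, Lemma 3(b) shows that $f$ is bounded in $C^s$ as a function of $x$. By (4), $\sqrt{\eta h}\le h^s$. Apply (6) with $\ell=h$, $\gamma=s$ and $\epsilon=0$. ∎

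The two regimes have different causes. For $s\le(d+1)/2$, the error is set by the gaps between events, as it is when positions are known [21]. For larger $s$, it is set by the coordinate noise $\sqrt{\eta h}$. This noise comes from the layer between two light cones, whose volume is of order $h$ in every dimension.

Polynomials in $\hat x$ of degree at most $\lceil s\rceil-1$ are differentiated exactly. In particular, the first-order operators satisfy $D_a\hat x^b=\delta_a^b$. An exact product rule is impossible for nonzero linear operators [6], but applying Theorem 1 to $f_1$, $f_2$ and $f_1f_2$ shows that it holds up to $O(h^{s-1})$.

## III. METRIC COMPONENTS FROM CONE COUNTS

### A. Theory

Fix a frame at $e$. For each pair $a,b$, the sum $T=x^a+x^b$ has a timelike gradient by Lemma 1(a). Put
$$Q_{ab}=-g^{-1}(dT,dT)=-(g^{aa}+2g^{ab}+g^{bb}).$$
The same lemma gives $c\le Q_{ab}\le C$. These quantities determine the inverse metric:
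$$g^{ab}=\tfrac18(Q_{aa}+Q_{bb})-\tfrac12Q_{ab}. \tag{7}$$

To measure $Q_{ab}$ at a point $q$, consider the truncated cone
$$\mathcal C(q,u)=\{z\in J^-(q):\ T(q)-T(z)\le u\}.$$
In flat space with linear $T$, this cone has height $uQ_{ab}^{-1/2}$. Its volume is $\gamma_du^dQ_{ab}^{-d/2}$, where $\gamma_d$ is the volume of the unit ball in $\mathbb R^{d-1}$ divided by $d$. In general there are corrections in powers of $u$, which we remove by Richardson extrapolation.

Let $\hat T=\hat x^a+\hat x^b$, and let $n(q,u)$ be the number of events $z\prec q$ with $\hat T(q)-\hat T(z)\le u$. With $l=\lceil\beta\rceil$, define
$$\hat A(q)=\sum_{i=1}^{l}(-1)^{i-1}\binom li\frac{n(q,iH)}{\rho\,(iH)^d},\qquad \hat Q_{ab}(q)=\big(\hat A(q)/\gamma_d\big)^{-2/d}. \tag{8}$$
Substituting $\hat Q_{ab}$ in (7) defines $\hat g^{ab}(q)$. We evaluate it at every $q\in S_H(e)$, keeping the frame at $e$, and estimate the derivatives of the metric by
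$$\widehat{\partial^\alpha g^{ab}}(e)=D^\alpha_{H,l-1}\hat g^{ab}(e).$$
For $\alpha=0$ we use $\hat g^{ab}(e)$ itself.

### B. Error Bounds

#### 1. Metric Components

**Theorem 2.** *For every $g\in\mathcal G$, with probability at least $1-\rho^{-2}$,*
$$\big|\widehat{\partial^\alpha g^{ab}}(e)-\partial^\alpha g^{ab}(e)\big|\le C\,\eta^{(\beta-k)/(2\beta+d)},\qquad k=|\alpha|,$$
*simultaneously for all events $e\in K$, all frames at $e$ and all $0\le k<\beta$.*

*Proof.* Let $q\in S_H(e)$. As in Lemma 3(a), the cone $\mathcal C(q,u)$ lies in $B(q,Cu)$ for small $u$. Parametrize it by $z=\exp_q(\lambda\xi_y)$ with $|y|\le1$.

The function $\lambda\mapsto T(q)-T(z)$ vanishes at zero, is bounded in $C^{\beta+1}$, and has derivative at least $c$. Its inverse $\lambda(u,y)$ is therefore bounded in $C^{\beta+1}$ as a function of $u$. Write $\lambda(u,y)=u\,\mu(u,y)$. Then $\mu(u,y)=\int_0^1(\partial_u\lambda)(\tau u,y)\,d\tau$ is bounded in $C^\beta$, and
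$$\mathrm{Vol}_g\,\mathcal C(q,u)=u^dA(u),\qquad A(u)=\int_{|y|\le1}dy\;\mu^d\int_0^1\tau^{d-1}(\omega\mathcal J)\big(\exp_q(\tau u\mu\,\xi_y)\big)\,d\tau.$$
So $A$ is bounded in $C^\beta$ up to $u=0$. Its value there is the volume of the cone in the tangent space, $A(0)=\gamma_dQ_{ab}(q)^{-d/2}$. Since $\lambda\le Cu$ and $\partial_u\lambda\le C$, the derivative of $\mathrm{Vol}_g\,\mathcal C(q,u)$ in $u$ is at most $Cu^{d-1}$.

The weights in (8) sum to one and annihilate $i,i^2,\dots,i^{l-1}$. Taylor's theorem gives
$$\sum_{i=1}^l(-1)^{i-1}\binom liA(iH)=A(0)+O(H^\beta). \tag{9}$$

It remains to compare counts with volumes. By (3), the true and estimated values of $T(q)-T(z)$ differ by at most $C\sqrt{\eta H}$ whenever either is at most $lH$. By (4),
$$\sqrt{\eta H}=H^{\beta+(d+1)/2}=o(H^{\beta+1}).$$
Hence $n(q,iH)$ lies between the counts of the two cones $\mathcal C(q,iH\pm H^{\beta+1})$, apart from the event $q$ itself. These cones are labeled by $q,p_a,p_b$, and they are the ones included in Lemma 2. Their volumes differ from $(iH)^dA(iH)$ by $O(H^{d+\beta})$. Their counting error in (2) is $O(\sqrt{\eta H^d})=O(H^{d+\beta})$.

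Combining this with (9) gives $\hat A(q)=A(0)+O(H^\beta)$. Since $A(0)$ is bounded above and below,
$$|\hat g^{ab}(q)-g^{ab}(q)|\le CH^\beta\qquad\text{for }q\in S_H(e).$$
This proves the case $k=0$. By Lemma 3(b), $g^{ab}$ is bounded in $C^\beta$ as a function of $x$. For $k\ge1$, apply (6) with $\ell=H$, $\gamma=\beta$ and $\epsilon=CH^\beta$. ∎

#### 2. The d'Alembertian and the Curvature

We now substitute our estimates into the continuum formulas
$$(\nabla f)^2=g^{ab}\partial_af\,\partial_bf,$$
$$\Box f=g^{ab}\partial_a\partial_bf+\big(\partial_ag^{ab}-\tfrac12g^{ab}g_{cd}\,\partial_ag^{cd}\big)\partial_bf,$$
and into the usual expressions for the connection and the curvature. For a scalar, we average the result over all frames at $e$. It then depends on no choice of labels or anchors.

These formulas are polynomials in the quantities estimated in Theorems 1 and 2 and in $1/\det g^{ab}$. That determinant is bounded away from zero, so the errors carry over.

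**Corollary.** *On a regular sprinkling, uniformly over events in $K$ and fields in $\mathcal F$, the errors are at most a constant times*

- $\eta^{(s-1)/\max(d,2s-1)}+\eta^{\beta/(2\beta+d)}$ *for $(\nabla f)^2$;*
- $\eta^{(s-2)/\max(d,2s-1)}+\eta^{(\beta-1)/(2\beta+d)}$ *for $\Box f$, if $s>2$;*
- $\eta^{(\beta-1)/(2\beta+d)}$ *for the Christoffel symbols, if $\beta>1$;*
- $\eta^{(\beta-2)/(2\beta+d)}$ *for the Riemann tensor and the scalar curvature, if $\beta>2$.*

Setting $\beta=s-1$ gives the table in Section I. The resulting d'Alembertian is linear, retarded and label invariant. It is also local, in the sense that it reads the field only within distance $Ch$ of $e$.

If $g$ and $f$ are smooth, we may take $s=\beta+1$ as large as we wish. Every error above, and the error in any fixed derivative, is then $O(\rho^{-1/2+\epsilon})$ for any prescribed $\epsilon>0$. By the Borel–Cantelli lemma, the bounds hold almost surely for all sufficiently large integer densities.

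## IV. LIMITS ON ANY ESTIMATOR

### A. Theory

An *estimator* is any measurable rule that takes the order and the values of $f$ on the events, and returns estimates at each event. It may be nonlinear, it may use the future, and it may know $g_0$. Its *error* on a sprinkling is the largest discrepancy over fields in $\mathcal F$, events in $K$, frames and components. This is the quantity bounded above.

We say that the error is *at least of order* $R_\rho$ if there is $c>0$ with the following property. For all large $\rho$ and every estimator, some $g\in\mathcal G$ makes the error exceed $cR_\rho$ with probability at least $1/3$.

We will hide a perturbation of the volume element in one of many possible places.

**Lemma 4.** *Let $\varphi_1,\dots,\varphi_n$ have disjoint compact supports, with $|\varphi_j|\le1/2$ and $\rho\int\varphi_j^2\,d\mathrm{vol}_0\le\frac12\log n$. Let $\mathbb P_0$ and $\mathbb P_j$ be the laws of sprinklings with $\omega=1$ and $\omega=1+\varphi_j$. If $\mathcal E_0,\dots,\mathcal E_n$ are sets of sprinklings with $\mathcal E_0\cap\mathcal E_j=\emptyset$ for all $j\ge1$, then*
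$$\mathbb P_0(\mathcal E_0)+\min_{j\ge1}\mathbb P_j(\mathcal E_j)\le1+n^{-1/4}.$$

*Proof.* The likelihood ratio of $\mathbb P_j$ to $\mathbb P_0$ is
$$Z_j=e^{-\rho\int\varphi_j}\prod_z\big(1+\varphi_j(z)\big),$$
where the product runs over events. Under $\mathbb P_0$, the $Z_j$ are independent, with mean $1$ and second moment $\exp(\rho\int\varphi_j^2)\le\sqrt n$. Their average has variance at most $n^{-1/2}$. By the Cauchy–Schwarz inequality,
$$\frac1n\sum_j\mathbb P_j(\mathcal E_j)\le\frac1n\sum_j\mathbb P_j(\mathcal E_0^c)\le\mathbb P_0(\mathcal E_0^c)+n^{-1/4}.\qquad∎$$

The metrics $g_j=(1+\varphi_j)^{2/d}g_0$ assign the same order to any set of points. An estimator thus returns the same answer for all of them. Suppose that, on every sprinkling regular for $g_0$ and for each $j$, the true values for $g_0$ and $g_j$ differ by more than $2cR_\rho$ for some field and some event in $K$.

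Let $\mathcal E_j$ be the set of sprinklings on which the error for $g_j$ is at most $cR_\rho$. In $\mathcal E_0$, also require regularity. Then $\mathcal E_0$ is disjoint from every other $\mathcal E_j$. If $n\to\infty$, Lemma 4 shows that the error is at least of order $R_\rho$.

### B. Lower Bounds

#### 1. Partial Derivatives

**Theorem 3.** *Let $\beta=s-1$ and $1\le k<s$. For every $g_0$, the error of any estimator of the $k$-th partial derivatives is at least of order $\eta^{(s-k)/\max(d,2s-1)}$.*

*Proof.* **Case $2s-1\le d$.** Take $g=g_0$ and $R=c_1\eta^{1/d}$. Place at least $cR^{-d}$ disjoint coordinate balls of radius $2R$ in $K$. For small $c_1$, a given ball contains exactly one event, lying within $R$ of its center, with probability at least $\rho^{-1/2}$. The balls are independent. So with probability tending to one, some event $e\in K$ has no other event within coordinate distance $R$.

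Choose a smooth $\psi$ supported in the unit ball, equal to $(y^1)^k$ near zero. The two fields
$$f_\pm(z)=\pm cR^s\,\psi\big((z-z(e))/R\big)$$
belong to $\mathcal F$ and vanish at every event. Their derivatives of order below $k$ vanish at $e$. On a regular sprinkling, Lemma 3(b) therefore shows that their $k$-th derivatives in any frame differ by at least $cR^{s-k}$. The estimator misses one of them by at least half this amount.

**Case $2s-1>d$.** In this case put $h=\eta^{1/(2s-1)}$, so that $h/\eta^{1/d}\to\infty$. We perturb the volume element in a thin layer along a light cone.

Let $\Gamma(\tau)$ be a smooth future timelike curve through an interior point $z_0=\Gamma(0)$ of $K$. Choose $z_1\ne z_0$ on the past light cone of $z_0$, within $B(z_0,\delta/4)$. Near $z_1$, define $u(z)$ by $z\in\partial J^-(\Gamma(u(z)))$. The implicit function theorem, applied to $\sigma(z,\Gamma(u))=0$, shows that $u$ is smooth and $du\ne0$. For $\tau$ near zero, $z\in J^-(\Gamma(\tau))$ exactly when $u(z)\le\tau$.

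Let $\chi\ge0$ be a smooth bump supported in this neighborhood and in $B(z_0,\delta/2)$, with $\chi(z_1)>0$. The image of $\chi\,d\mathrm{vol}_0$ under $u$ has a smooth density $\varrho(u)$ with $\varrho(0)>0$.

Choose a smooth $\psi$ supported in $(-1,1)$ with $\psi^{(k-1)}(0)=1$. Take $n\ge c/h$ values $\tau_j$, spaced by $2h$, in a small fixed interval about zero on which $\varrho\ge c$. Set
$$\varphi_j=\epsilon h^{s-1}\chi\,\psi\big((u-\tau_j)/h\big).$$
Then $\|\varphi_j\|_{C^{s-1}}\le C\epsilon$, and
$$\rho\int\varphi_j^2\,d\mathrm{vol}_0\le C\epsilon^2\rho h^{2s-1}=C\epsilon^2\log\rho.$$
For a small fixed $\epsilon$, we have $g_j\in\mathcal G$ and Lemma 4 applies.

Consider a sprinkling regular for $g_0$, and an event $e\in K\cap B(z_0,\delta/2)$. By Lemma 1(a), the support of $\chi$ lies in the future of every candidate at $e$. Passing from $g_0$ to $g_j$ therefore adds the same function
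$$w(q)=\int_{J^-(q)}\varphi_j\,d\mathrm{vol}_0$$
to every coordinate. Write $w^{(i)}$ for the array of its $i$-th derivatives in a background chart. Formula (1) is linear in $\omega$, so near $z_0$ it gives
$$|w^{(i)}|\le C\|\varphi_j\|_{C^{i-1}}\le C\epsilon h^{s-i},\qquad1\le i\le k+1. \tag{10}$$

Along the curve,
$$\frac{d}{d\tau}w(\Gamma(\tau))=\epsilon h^{s-1}\psi\big((\tau-\tau_j)/h\big)\varrho(\tau).$$
Differentiate $k-1$ more times at $\tau_j$. The leading term is $\epsilon h^{s-k}\varrho(\tau_j)$. The other terms, including those from the chain rule on the left, are $O(h^{s-k+1})$ by (10). Hence
$$|w^{(k)}|\ge c\epsilon h^{s-k} \tag{11}$$
at $\Gamma(\tau_j)$. By (10) with $i=k+1$, the bound persists on a ball of radius $ch$ about that point. This ball contains an event, which we take as $e$.

Fix a frame at $e$, and let $Y_0,Y_j$ be the inverses of its charts for $g_0,g_j$. The second inverse exists, with bounded derivatives through order $k$, by (10). The components of these maps are the background coordinates $z^\mu$, written as functions of the volume coordinates. With $W=w\circ Y_0$ and $\mathbf 1=(1,\dots,1)$,
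$$Y_0(x)=Y_j\big(x+W(x)\mathbf 1\big).$$
Differentiate $k$ times, evaluating each inverse chart at the coordinates of $e$. This gives
$$Y_0^{(k)}-Y_j^{(k)}=\big(Y_j^{(1)}\mathbf 1\big)\otimes W^{(k)}+O(h^{s-k+1}),$$
because every other term contains a factor $W^{(i)}$ with $1\le i<k$.

We have $|Y_j^{(1)}\mathbf 1|\ge c$. Also, (10) and (11) give $|W^{(k)}|\ge c\epsilon h^{s-k}$. So some $k$-th partial derivative of some $z^\mu$ differs between the two metrics by at least $c\epsilon h^{s-k}$. A fixed multiple of $z^\mu$, cut off away from $z_0$, belongs to $\mathcal F$. The argument following Lemma 4 completes the proof. ∎

#### 2. The d'Alembertian and the Curvature

The next bounds concern scalars, so they involve no choice of coordinates.

**Theorem 4.** *For every $g_0$, the error of any estimator is at least of order $\eta^{\beta/(2\beta+d)}$ for $(\nabla f)^2$. It is at least of order $\eta^{(\beta-1)/(2\beta+d)}$ for $\Box f$ if $d\ge3$ and $s>2$, and of order $\eta^{(\beta-2)/(2\beta+d)}$ for the scalar curvature $R$ if $\beta>2$.*

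*Proof.* Work in a chart inside $K$ with $g_0^{00}\le-c$, and let $f\in\mathcal F$ equal $cz^0$ there. Take $n\ge cH^{-d}$ centers $z_j$ at mutual coordinate distance at least $2H$. Let $\psi$ be smooth, supported in the open unit ball, and equal to $1+y^0+(y^0)^2$ near zero. Set
$$\varphi_j=\epsilon H^\beta\psi\big((z-z_j)/H\big).$$
Then $\|\varphi_j\|_{C^\beta}\le C\epsilon$ and $\rho\int\varphi_j^2\le C\epsilon^2\log\rho$, so Lemma 4 applies for small $\epsilon$.

With all contractions on the right taken in $g_0$, the conformal transformation laws are
$$(\nabla f)^2_g=\omega^{-2/d}(\nabla f)^2_0,$$
$$\Box_gf=\omega^{-2/d}\Big[\Box_0f+\tfrac{d-2}{d}\,\nabla\log\omega\cdot\nabla f\Big],$$
$$R_g=\omega^{-2/d}\Big[R_0-\tfrac{2(d-1)}{d}\,\Box_0\log\omega-\tfrac{(d-1)(d-2)}{d^2}(\nabla\log\omega)^2\Big].$$

A regular sprinkling has an event within $cH$ of each $z_j$. At this event, $\varphi_j$, $\partial_0\varphi_j$ and $\partial_0^2\varphi_j$ are comparable to $\epsilon H^\beta$, $\epsilon H^{\beta-1}$ and $\epsilon H^{\beta-2}$, and the spatial derivatives vanish. Since $g_0^{00}\le-c$, the three scalars change by amounts of these respective orders. The remaining terms are of smaller order. ∎

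The rates for the metric and the Riemann tensor are optimal as well. A better rate for $g^{ab}$ would give a better rate for $(\nabla f)^2$ with the smooth field used above, because Theorem 1 with $s=\beta+1$ estimates its first derivatives more accurately. In the same way, a better rate for the Riemann tensor would give a better rate for $R$.

#### 3. The Flat Two-Dimensional Diamond

Finally, we return to the setting of [6]. Here the coordinate noise is unavoidable even when the metric is known.

**Theorem 5.** *Let $M=(0,1)^2$ with the fixed metric $g=-2\,du\,dv$. The optimal error for $(\nabla f)^2=-2\,\partial_uf\,\partial_vf$ is of order $\eta^{(s-1)/\max(2,2s-1)}$.*

*Proof.* The flat metric belongs to $\mathcal G$ for every $\beta$. With $\beta=2s-2$, the Corollary gives the upper bound.

For $s\le3/2$, take the isolated event from the proof of Theorem 3, with $k=1$ and the bump linear in $u$ near its center. The fields $cv+f_\pm$ agree at every event. Their values of $(\nabla f)^2$ at the isolated event differ by $c\eta^{(s-1)/2}$.

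For $s>3/2$, put $h=\eta^{1/(2s-1)}$ and fix a square in $K$. Choose $n\ge c/h$ disjoint intervals $(\tau_j-h,\tau_j+h)$ in its $u$-range. Let $\psi$ be smooth, supported in $(-1,1)$, and equal to the identity near zero. Define
$$U_j(u)=u+\epsilon h^s\psi\big((u-\tau_j)/h\big),\qquad f_0=c_1(u+v),\qquad f_j=c_1\big(U_j^{-1}(u)+v\big).$$
For small $\epsilon$ and $c_1$, each $U_j$ is an increasing diffeomorphism and all these fields belong to $\mathcal F$.

Move each event from $(u,v)$ to $(u',v)$, where $u'=U_j^{-1}(u)$. This preserves the order and the square, and it turns the values of $f_j$ into those of $f_0$. The moved events form a Poisson process of intensity $\rho(1+\varphi_j)$, where
$$\varphi_j(u')=\epsilon h^{s-1}\psi'\big((u'-\tau_j)/h\big).$$
The data from $f_j$ under $\mathbb P_0$ thus have the law of the data from $f_0$ under $\mathbb P_j$.

The true value of $(\nabla f_j)^2$ is $-2c_1^2/(1+\varphi_j(u'))$, whereas $(\nabla f_0)^2=-2c_1^2$. These differ by at least $c\epsilon h^{s-1}$ at events with $|u'-\tau_j|\le ch$. A regular configuration has such an event in the square for every $j$.

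Since $\rho\int\varphi_j^2\le C\epsilon^2\log\rho$, Lemma 4 applies. Its proof does not need the supports to be compact, only that they have finite volume. We use it as before, with $\mathcal E_j$ the set of configurations on which the output for $f_0$ is accurate for the $j$-th true value throughout the square. ∎

If the positions of the events were known, the coordinate noise in (6) would be absent, and the error could be reduced to $\eta^{(s-1)/2}$. Theorem 5 shows that forgetting them has a cost exactly when $s>3/2$.

## V. CONCLUSIONS

We have given partial derivative operators and metric estimates that are built from the order and the density, and that converge uniformly in curved spacetime of any dimension. They yield a linear, retarded, local d'Alembertian and the full Riemann tensor. When the field is $C^s$ and the volume element is $C^{s-1}$, the rates are optimal, with the exception of $\Box f$ in two dimensions, for which we have no matching lower bound. For smooth data the exponent approaches $1/2$ in every dimension.

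The assumption of finite past volumes has a purpose. In all of Minkowski space, no finite neighborhood can be assigned to an event in a Lorentz equivariant way [22]. Our stencils take their rest frame from the past of the event, and the limits of the scalar estimates do not depend on it.

Some questions remain. Our conformal structure is smooth, and only the volume element has finite regularity. The constants $r,\nu,\kappa$ must be chosen to suit the geometry. For $d\ge3$ and $s>(d+1)/2$, we have not shown that Theorem 1 is optimal when the volume element is smoother than $C^{s-1}$. Finally, we have bounded the error of applying the d'Alembertian to a given field. Whether solutions of the resulting discrete wave equation converge is a separate problem.
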